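# Inducing Specht modules by counting Murphy basis elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n$ be a degenerate or non-degenerate cyclotomic Hecke algebra of type $G(\ell,1,n)$ over a commutative ring. We give a short proof of Mathas's theorem that an induced Specht module has a Specht filtration. The proof shows that if a right ideal of $H_n$ is spanned by whole rows of the Murphy basis, then so is the right ideal it generates in $H_{n+1}$. Only the two standard basis theorems for $H_n$ are quoted. The same argument gives the Specht filtration of a restricted Specht module.

## 1. Introduction

Let $H_n$ be an Ariki–Koike algebra or a degenerate cyclotomic Hecke algebra of type $G(\ell,1,n)$, with arbitrary parameters, over a commutative ring $R$. Write $S(\mu)$ for the Specht module of a multipartition $\mu$ of $n$, and put $\operatorname{Ind}M=M\otimes_{H_n}H_{n+1}$.

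**Theorem** (Mathas [M1]). *Let $\alpha_1>\dots>\alpha_p$ be the addable nodes of $\mu$, from highest to lowest. There is a filtration by $H_{n+1}$-submodules*
$$0=I_0\subset I_1\subset\dots\subset I_p=\operatorname{Ind}S(\mu)\qquad\text{with}\qquad I_j/I_{j-1}\cong S(\mu\cup\alpha_j).$$

**Previous proofs.** For $\ell=1$ the theorem goes back to James [J, §17] for symmetric groups, and to Dipper–James [DJ] and Ryom-Hansen [RH] for their Hecke algebras. I know of two proofs for general $\ell$.

- Mathas [M1] starts from the semistandard basis and the Specht filtration of the permutation module $m_\mu H_n$ [DJM, Theorem 4.14 and Corollary 4.15]. He compares the semistandard bases for $n$ and $n+1$ using double cosets. He then identifies the induced filtration layer by layer, by counting dimensions over a field and changing rings.
- Hu and Mathas [HM] prove a graded refinement, under restrictions on the ring and the parameters, by adapting Ryom-Hansen's construction. They use seminormal forms, a strong dominance theorem, and a pair of homogeneous cellular bases.

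**What is new.** The contribution of this note is the proof. Its main step is the Proposition in §4, which I have not found in the literature. It computes induced right ideals directly in the Murphy basis. A Specht module is by definition a quotient of two such ideals, so two applications of the Proposition prove the Theorem.

This removes permutation modules and the semistandard basis theorem from the argument, together with the double cosets and the change of rings. Nothing is imported in their place: there are no seminormal forms, Garnir relations, or appeals to semisimplicity or restriction. One argument covers every commutative ring and both types of algebra. It also yields the restriction theorem (§5). The graded refinement is not treated here.

Two elementary ingredients are shared with [M1, §3]. They are the divisibility statement in Lemma 1 and the idea of comparing ranks by the identity in Lemma 2. Both lemmas are proved in full below.

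## 2. Definitions and the two basis theorems

Everything in this section is standard.

### The algebras

Fix $\ell,n\ge1$ and $q,Q_1,\dots,Q_\ell\in R$ with $q$ invertible. The algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and by commuting elements $L_1,\dots,L_n$. The other relations are
$$(T_i-q)(T_i+1)=0,\qquad \prod_{c=1}^{\ell}(L_1-Q_c)=0,\qquad T_iL_j=L_jT_i\quad(j\ne i,i+1),$$
together with

- $L_{i+1}=q^{-1}T_iL_iT_i$ in the Ariki–Koike case (where $T_0=L_1$);
- $q=1$ and $L_{i+1}=T_iL_iT_i+T_i$ in the degenerate case.

Let $*$ be the anti-automorphism fixing the generators. Put $s_i=(i,i+1)$. For $w\in\mathfrak S_n$ with reduced expression $s_{i_1}\cdots s_{i_r}$, put $T_w=T_{i_1}\cdots T_{i_r}$.

In both cases the relations show that $T_i$ commutes with $L_i+L_{i+1}$ and $L_iL_{i+1}$. Hence, for $Q\in R$,
$$P_a(Q):=(L_1-Q)\cdots(L_a-Q)\quad\text{commutes with $T_i$ whenever } i\neq a. \tag{1}$$

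### Tableaux

A multipartition $\lambda$ of $n$ is an $\ell$-tuple of partitions of total size $n$. We identify it with its diagram. Order the rows, including empty ones, by listing those of the first component from top to bottom, then those of the second, and so on.

A node $\alpha$ is *higher* than $\beta$, written $\alpha>\beta$, if it lies in an earlier row. We write $\lambda\trianglerighteq\mu$ if, up to and including any given row, $\lambda$ has at least as many nodes as $\mu$. In the notation of the Theorem,
$$\mu\cup\alpha_1\ \triangleright\ \cdots\ \triangleright\ \mu\cup\alpha_p. \tag{2}$$

Let $\operatorname{Std}(\lambda)$ be the set of standard $\lambda$-tableaux, and let $f_\lambda$ be its size. Let $\mathfrak t^\lambda$ be the tableau with $1,\dots,n$ entered in order along the rows, and let $\mathfrak S_\lambda$ be its row stabiliser. Permutations act on entries from the right, and $d(\mathfrak t)$ is defined by $\mathfrak t=\mathfrak t^\lambda d(\mathfrak t)$. If $\mathfrak s\in\operatorname{Std}(\lambda)$ and $\alpha$ is addable, then $\mathfrak s\cup\alpha$ is the standard tableau obtained by putting $n+1$ in $\alpha$.

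Put $a_c(\lambda)=|\lambda^{(1)}|+\dots+|\lambda^{(c-1)}|$. For $\mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda)$ define
$$x_\lambda=\sum_{w\in\mathfrak S_\lambda}T_w,\qquad u_\lambda=\prod_{c=2}^{\ell}P_{a_c(\lambda)}(Q_c),\qquad m_\lambda=x_\lambda u_\lambda,\qquad m_{\mathfrak{st}}=T_{d(\mathfrak s)}^*\,m_\lambda\,T_{d(\mathfrak t)}.$$
By (1), $u_\lambda$ commutes with $T_w$ for all $w\in\mathfrak S_\lambda$. In particular $m_{\mathfrak{st}}^*=m_{\mathfrak{ts}}$.

### The quoted results

**(A)** ([AK, Theorem 3.10]; [K, Theorem 7.5.6] and [AMR, §6] in the degenerate case.) *The elements $L_1^{b_1}\cdots L_n^{b_n}T_w$, with $0\le b_i<\ell$ and $w\in\mathfrak S_n$, form an $R$-basis of $H_n$.*

Thus $H_n\subseteq H_{n+1}$, and $H_{n+1}$ is a free left $H_n$-module of rank $\ell(n+1)$. A basis consists of the elements $L_{n+1}^bT_nT_{n-1}\cdots T_k$ with $0\le b<\ell$ and $1\le k\le n+1$.

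**(B)** ([DJM, Theorem 3.26]; [AMR, Theorem 6.3] in the degenerate case.) *The elements $m_{\mathfrak{st}}$ form an $R$-basis of $H_n$, the Murphy basis. Those whose shape strictly dominates $\lambda$ span a two-sided ideal $H_n^{\triangleright\lambda}$. For $\mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda)$ and $h\in H_n$,*
$$m_{\mathfrak{st}}h\equiv\sum_{\mathfrak v\in\operatorname{Std}(\lambda)}r_{\mathfrak{tv}}(h)\,m_{\mathfrak{sv}}\pmod{H_n^{\triangleright\lambda}}, \tag{3}$$
*where the scalars $r_{\mathfrak{tv}}(h)$ do not depend on $\mathfrak s$.*

The *Specht module* $S(\lambda)$ is the submodule of $H_n/H_n^{\triangleright\lambda}$ generated by the image of $m_\lambda$. It has basis $m_{\mathfrak t}=m_{\mathfrak t^\lambda\mathfrak t}+H_n^{\triangleright\lambda}$, and $m_{\mathfrak t}h=\sum_{\mathfrak v}r_{\mathfrak{tv}}(h)m_{\mathfrak v}$.

## 3. Two lemmas

**Lemma 1.** *Let $\lambda$ be a multipartition of $n$, let $\alpha$ be an addable node, and put $\nu=\lambda\cup\alpha$. There is $g\in H_{n+1}$ such that*
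$$m_{\mathfrak s\cup\alpha,\,\mathfrak t^\nu}=m_{\mathfrak s\mathfrak t^\lambda}\,g\qquad\text{for all }\mathfrak s\in\operatorname{Std}(\lambda).$$

*Proof.* Let $k$ be the entry of $\mathfrak t^\nu$ at $\alpha$. Put $D=T_nT_{n-1}\cdots T_k$, with $D=1$ if $k=n+1$. The cycle $s_k\cdots s_n$ takes $\mathfrak t^\nu$ to $\mathfrak t^\lambda\cup\alpha$, and it is the shortest element of its coset $s_k\cdots s_n\mathfrak S_n$. Hence $T_{d(\mathfrak s\cup\alpha)}^*=T_{d(\mathfrak s)}^*D$. So it suffices to show that $Dm_\nu\in m_\lambda H_{n+1}$. We move the two factors of $m_\nu$ past $D$ in turn.

*The factor $x_\nu$.* The braid relations give
$$DT_i=T_iD\quad(i<k-1),\qquad DT_i=T_{i-1}D\quad(i>k).$$
Let $G$ be the stabiliser of $k$ in $\mathfrak S_\nu$. Since $k$ ends its row, $G$ is the parabolic subgroup generated by the $s_i\in\mathfrak S_\nu$ with $i\ne k-1,k$. The displayed relabelling takes these generators to the Coxeter generators of $\mathfrak S_\lambda$. Hence $D\sum_{w\in G}T_w=x_\lambda D$.

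Now $x_\nu=(\sum_{w\in G}T_w)\,y$, where $y$ is the sum of the $T_d$ over the shortest representatives $d$ of the cosets $Gd$ in $\mathfrak S_\nu$. As $y$ commutes with $u_\nu$,
$$Dm_\nu=x_\lambda\,Du_\nu\,y. \tag{4}$$

*The factor $u_\nu$.* Let $\mathcal D$ be the set of all products
$$z_{n+1}T_n\,z_nT_{n-1}\cdots z_{k+1}T_k\,z_k\qquad\text{with } z_j\in R[L_j].$$
It contains $D$. Take $E\in\mathcal D$. If $a<k$, then $EP_a(Q)=P_a(Q)E$ by (1). If $k\le a\le n+1$, write $E=E_1E_2$, cutting just after $z_a$. By (1), $P_a(Q)$ commutes with $E_2$ and $P_{a-1}(Q)$ commutes with $E_1$. Therefore
$$EP_a(Q)=P_{a-1}(Q)E',\qquad\text{where } E'=E_1(L_a-Q)E_2\in\mathcal D.$$

We have $a_c(\lambda)=a_c(\nu)$ if $a_c(\nu)<k$, and $a_c(\lambda)=a_c(\nu)-1$ otherwise. So moving the factors of $u_\nu$ to the left one at a time gives $Du_\nu=u_\lambda E$ for some $E\in\mathcal D$. By (4), $Dm_\nu=m_\lambda Ey$. ∎

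The second lemma is classical. The proof is the usual one for differential posets [S].

**Lemma 2.** *If $\lambda$ is a multipartition of $n\geq 0$, then $\sum_{\alpha\ \mathrm{addable}}f_{\lambda\cup\alpha}=\ell(n+1)f_\lambda$.*

*Proof.* The case $n=0$ is clear, so let $n\geq1$. Deleting the largest entry of a tableau shows that $f_\nu=\sum_{\rho\ \mathrm{removable}}f_{\nu-\rho}$ for nonempty $\nu$. So the left side is the sum of $f_\kappa$ over all ways of reaching a multipartition $\kappa$ from $\lambda$ by adding a node and then removing one. If we instead remove first and then add, the sum is $\sum_\rho \ell nf_{\lambda-\rho}=\ell nf_\lambda$, by induction.

Each $\kappa\ne\lambda$ occurs equally often in the two sums, since the intermediate shapes must be $\lambda\cup\kappa$ and $\lambda\cap\kappa$. The term $\kappa=\lambda$ occurs $\ell$ more times in the first sum, since each component has one more addable node than removable nodes. ∎

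## 4. Proof of the Theorem

For a set $X$ of standard tableaux of the same size, not necessarily of the same shape, put
$$V(X)=\operatorname{span}_R\{m_{\mathfrak{st}}:\ \mathfrak s\in X,\ \mathfrak t\in\operatorname{Std}(\operatorname{shape}\mathfrak s)\}.$$
Let $X^+$ be the set of all $\mathfrak s\cup\alpha$ with $\mathfrak s\in X$ and $\alpha$ addable.

**Proposition.** *If $V(X)$ is a right ideal of $H_n$, then $V(X)H_{n+1}=V(X^+)$.*

*Proof.* By Lemma 1, $m_{\mathfrak s\cup\alpha,\,\mathfrak t}=m_{\mathfrak s\mathfrak t^\lambda}\,g\,T_{d(\mathfrak t)}$ for $\mathfrak s$ of shape $\lambda$. Hence $V(X^+)\subseteq V(X)H_{n+1}$.

Put $N=\ell(n+1)\sum_{\mathfrak s\in X}f_{\operatorname{shape}\mathfrak s}$. By Lemma 2, $V(X^+)$ is spanned by exactly $N$ Murphy basis elements $b_1,\dots,b_N$. Since $V(X)H_n=V(X)$, (A) shows that $V(X)H_{n+1}$ is spanned over $R$ by $N$ elements $e_1,\dots,e_N$.

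By the inclusion, $b_i=\sum_jA_{ij}e_j$ for some $N\times N$ matrix $A$ over $R$. Let $C_{jk}$ be the coefficient of $b_k$ when $e_j$ is expanded in the Murphy basis of $H_{n+1}$. Then $AC=1$, so $\det A$ is a unit and $A$ is invertible. Hence every $e_j$ lies in $V(X^+)$. ∎

*Proof of the Theorem.* Let $X$ be the set of standard tableaux of size $n$ whose shape strictly dominates $\mu$, and let $Y=X\cup\{\mathfrak t^\mu\}$. By (B), $V(X)$ and $V(Y)$ are right ideals of $H_n$, and $S(\mu)=V(Y)/V(X)$.

Since $H_{n+1}$ is free over $H_n$, induction is exact and takes a right ideal $J$ to $JH_{n+1}$. The Proposition therefore gives
$$\operatorname{Ind}S(\mu)\cong V(Y^+)/V(X^+).$$

Put $\nu_j=\mu\cup\alpha_j$ and $\mathfrak u_j=\mathfrak t^\mu\cup\alpha_j$, so that $Y^+=X^+\sqcup\{\mathfrak u_1,\dots,\mathfrak u_p\}$. For $0\le j\le p$ let
$$W_j=V(X^+\cup\{\mathfrak u_1,\dots,\mathfrak u_j\}).$$
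By the Proposition, $W_0$ and $W_p$ are right ideals of $H_{n+1}$. For $1\le j\le p$, $\mathfrak t\in\operatorname{Std}(\nu_j)$ and $h\in H_{n+1}$, formula (3) reads
$$m_{\mathfrak u_j\mathfrak t}\,h=\sum_{\mathfrak v}r_{\mathfrak{tv}}(h)\,m_{\mathfrak u_j\mathfrak v}+\varepsilon,\qquad\varepsilon\in H_{n+1}^{\triangleright\nu_j}.$$
Here $\varepsilon\in W_p$, because the other terms lie in $W_p$. The Murphy expansion of $\varepsilon$ involves only shapes strictly dominating $\nu_j$. By (2), it therefore contains no term $m_{\mathfrak u_i\mathfrak v}$ with $i\ge j$. Thus $\varepsilon\in W_{j-1}$.

It follows that every $W_j$ is a right ideal, and that the bijection of bases
$$m_{\mathfrak t}\longmapsto m_{\mathfrak u_j\mathfrak t}+W_{j-1}$$
defines an $H_{n+1}$-module isomorphism $S(\nu_j)\to W_j/W_{j-1}$. Take $I_j=W_j/W_0$. ∎

As in [M1], the filtration is explicit. The module $I_j$ is free over $R$, with basis the images of the elements $m_{\mathfrak t^\mu\cup\alpha_i,\,\mathfrak t}$ for $i\le j$ and $\mathfrak t\in\operatorname{Std}(\mu\cup\alpha_i)$.

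## 5. Complements

### Restriction

The following companion result is stated in [AM, Proposition 1.9]. Detailed proofs are given in [GKT] for $\ell=1$, using Garnir relations, and in [M2] for all $\ell$, using seminormal forms. It too follows from the Proposition.

**Corollary.** *Let $\nu$ be a multipartition of $n+1$, and let $\lambda_1\triangleright\dots\triangleright\lambda_r$ be the multipartitions obtained from $\nu$ by removing one node. As an $H_n$-module, $S(\nu)$ has a filtration $0=F_0\subset\dots\subset F_r=S(\nu)$ with $F_j/F_{j-1}\cong S(\lambda_j)$.*

*Proof.* For a standard tableau $\mathfrak v$ of size $n+1$, let $\mathfrak v^-$ be the result of deleting $n+1$. Let $F_j$ be the span of the $m_{\mathfrak v}\in S(\nu)$ with $\operatorname{shape}\mathfrak v^-\trianglerighteq\lambda_j$. Fix $j$, and write $\lambda=\lambda_j$ and $\nu=\lambda\cup\alpha$.

Applying $*$ to Lemma 1 gives $m_{\mathfrak t^\nu,\,\mathfrak s\cup\alpha}=g^*m_{\mathfrak t^\lambda\mathfrak s}$. So for $h\in H_n$, formula (3) gives
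$$m_{\mathfrak t^\nu,\,\mathfrak s\cup\alpha}\,h=\sum_{\mathfrak t\in\operatorname{Std}(\lambda)}r_{\mathfrak{st}}(h)\,m_{\mathfrak t^\nu,\,\mathfrak t\cup\alpha}+\varepsilon,\qquad\varepsilon\in H_{n+1}H_n^{\triangleright\lambda}.$$
By the Proposition and $*$, the element $\varepsilon$ is a combination of basis elements $m_{\mathfrak{uv}}$ with $\operatorname{shape}\mathfrak v^-\triangleright\lambda$. Its image modulo $H_{n+1}^{\triangleright\nu}$ lies in $S(\nu)$, because the images of the other terms do. Hence this image lies in $F_{j-1}$. So each $F_j$ is an $H_n$-submodule, and $m_{\mathfrak s}\mapsto m_{\mathfrak s\cup\alpha}+F_{j-1}$ is the required isomorphism. ∎

### The order on nodes

Our order is the one used in the proof in [M1, §3], where the lowest addable node lies in component $\ell$. It also agrees with the statement in [HM]. The definition printed in [M1, §2] reverses the inequality between components. That is a misprint, as the following example confirms.

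Take $R=\mathbb Q$, $\ell=2$, $q=2$, $(Q_1,Q_2)=(1,2)$ and $\mu=(\varnothing,(1))$. The reversed order would make $S(\nu)$, for $\nu=((1),(1))$, a quotient of $\operatorname{Ind}S(\mu)$. Then $S(\nu)$ would be generated by a $Q_2$-eigenvector of $L_1$. But that eigenspace is the line spanned by $m_{\mathfrak t^\nu}(T_1-q)$, which is a proper submodule.
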